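\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weight}{\textnormal{w}}
\DeclareMathOperator{\pf}{Pf}

\title[A short proof of Ising total positivity]{A short proof of total positivity\\ for the planar Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lis proved that certain determinants of boundary two-point functions of a planar Ising ferromagnet are nonnegative, and that they are positive exactly when the graph carries a family of alternating paths. We give a short self-contained proof of both statements, for arbitrary and possibly overlapping sets of rows and columns. It uses the high-temperature expansion for two copies of the model, the checkerboard colouring of a plane graph with even degrees, and the expansion of a determinant along a row. It needs no random currents, switching lemmas, Pfaffians, or formulas for minors of networks.
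\end{abstract}

\maketitle

\section{Introduction}

Planarity often forces a determinant to be nonnegative. Well-known examples are due to Karlin and McGregor~\cite{KM} for non-colliding Markov processes, and to Fomin~\cite{Fomin} for random walks on planar graphs. Lis~\cite{Lis17} found the same phenomenon in the boundary correlations of the Ising model. His proof replaces every edge by three directed edges, compares alternating flows on the new graph with double random currents, and applies the formula of Talaska~\cite{Talaska} for minors of the boundary measurement matrices of Postnikov~\cite{Postnikov}.

We know of two later proofs of positivity. Galashin and Pylyavskyy~\cite{GP} use the dimer model and the positive orthogonal Grassmannian. The second proof, by Lis~\cite{Lis22}, is the most direct one and the closest to ours. It identifies the determinants with correlations of the variables $\sigma\pm\sigma'$, where $\sigma$ and $\sigma'$ are independent copies of the model. Two switching lemmas and a lemma on noncrossing partitions show that these correlations are nonnegative and that some of them vanish. The vanishing gives a quadratic recursion for multi-point functions, which is matched with an identity for signed sums of products of Pfaffians. That identity rests on a parity lemma for crossings, and on the expansions of Pfaffians and of Postnikov's determinants in terms of crossing numbers.

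In this article we reach the same representation of the determinants by a shorter route. Fixing the product $\sigma\sigma'$ shows at once that the correlations of $\sigma\pm\sigma'$ are nonnegative. A checkerboard colouring shows that they are nonzero exactly when alternating paths exist. This criterion then does the remaining work: since every path has one start and one end, the correlations vanish unless sources and sinks are equal in number, and this forces them to obey the row expansion of a determinant. Thus the currents and the combinatorics of Pfaffians and crossings are removed, and strict positivity needs no separate argument.

Several of the ideas are borrowed. The identity in Lemma~\ref{lem:det}, and the observation that the vanishing of unbalanced correlations lies behind it, are from~\cite{Lis22}. The change of variables in Lemma~\ref{lem:ginibre} is that of Ginibre~\cite{Ginibre}; van Engelenburg, Heeney and Lis~\cite{EHL} recently combined it with a random cluster representation to study Pfaffian relations. The recursion~\eqref{eq:wick} is equivalent to the theorem of Groeneveld, Boel and Kasteleyn~\cite{GBK}, and our derivation of it is a spin version of the random current argument of Aizenman, Duminil-Copin, Tassion and Warzel~\cite{ADTW}. The fact that a connected plane graph with even degrees has two alternating orientations is used in~\cite{Lis17}. None of these results is assumed below.

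Section~\ref{sec:results} states the results. Sections~\ref{sec:spins} and~\ref{sec:paths} contain one lemma each, on spins and on plane graphs respectively, and Section~\ref{sec:proofs} completes the proofs.

\section{Main results}\label{sec:results}

Let $G=(V,E)$ be a finite connected graph embedded in the plane, with coupling constants $J_e>0$. We write $\langle\cdot\rangle$ for the expectation under the Ising measure
\[
\mathbf P(\sigma)=\frac1Z\prod_{uv\in E}\exp(J_{uv}\sigma_u\sigma_v),\qquad \sigma\in\{-1,1\}^V.
\]
List the vertices of the outer face counterclockwise as $W=\{w_1,\dots,w_n\}$. If the boundary of the face visits a vertex several times, one visit is selected. Fix a partition $W=W_\circ\cup W_\bullet$, in which either part may be empty.

Let $A,B\subseteq W$ have $k$ elements each. Define the $k\times k$ matrix
\[
N^{A,B}=\big((-1)^{s(l,j)}\langle\sigma_{w_l}\sigma_{w_j}\rangle\big)_{w_l\in A,\ w_j\in B},
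\]
with rows and columns in increasing order of the indices, where
\begin{align*}
s(l,j)={}&\#\{r \text{ strictly between } l \text{ and } j: w_r\in A\}\\
&+\one\{w_j\in A\cap W_\circ,\ j<l\}+\one\{w_j\in A\cap W_\bullet,\ j>l\}.
\end{align*}

Place an extra vertex $\infty$ in the outer face. Draw a directed edge, called a \emph{source leg}, from $\infty$ to each vertex of $A$, and a \emph{sink leg} from each vertex of $B$ to $\infty$. The legs do not cross, and they follow the counterclockwise order of $W$. At a vertex of $A\cap B$, the sink leg comes first if the vertex is in $W_\circ$, and second if it is in $W_\bullet$. Legs play no role in the Ising measure.

By a \emph{path} we mean a source leg, followed by a self-avoiding and possibly empty directed walk in $G$, followed by a sink leg. An \emph{alternating family} is a set of pairwise edge-disjoint paths that uses all the legs and has the following property: whenever two paths visit the same vertex of $G$, their four edges at that vertex are alternately incoming and outgoing in the cyclic order.

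\begin{theorem}[{\cite[Theorem 2.1]{Lis17}}]\label{thm:main}
For all $A,B\subseteq W$ with $|A|=|B|$, we have
\[
\det N^{A,B}\geq 0,
\]
and the inequality is strict if and only if an alternating family exists.
\end{theorem}

\begin{remark}
The legs are the source and sink edges of~\cite[Section 4]{Lis17}. The two legs of an empty path form the loop that appears in the statement in~\cite{Lis17}, counterclockwise on $W_\circ$ and clockwise on $W_\bullet$. As in the proof given there, legs count in the alternation condition at the ends of nonempty paths as well.
\end{remark}

The signs disappear when $A$ and $B$ lie on disjoint arcs of the boundary.

\begin{corollary}[{\cite[Corollary 2.2]{Lis17}}]\label{cor:tp}
Let $a_1,\dots,a_k,b_k,\dots,b_1$ be distinct vertices of $W$ in counterclockwise order, and let $M_{i,j}=\langle\sigma_{a_i}\sigma_{b_j}\rangle$. Then all minors of $M$ are nonnegative. A minor of size $l$ is positive if and only if its row vertices can be joined to its column vertices by $l$ paths that are vertex-disjoint in $G$. For $l=k$, such paths necessarily join $a_i$ to $b_i$ for every~$i$.
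\end{corollary}

The argument also recovers the probabilistic meaning of $\det M$, which is not needed for the two results above. A \emph{current} is a map $\n:E\to\{0,1,2,\dots\}$. Its weight is $\weight(\n)=\prod_e J_e^{\n_e}/\n_e!$, and $\partial\n$ is the set of vertices $v$ with $\sum_{e\ni v}\n_e$ odd. Its \emph{clusters} are the components of $(V,\{e:\n_e>0\})$. Let $\mathbf P^S$ be the law of $\n_1+\n_2$, where the pair $(\n_1,\n_2)$ is sampled proportionally to $\weight(\n_1)\weight(\n_2)$ subject to $\partial\n_1=S$ and $\partial\n_2=\emptyset$.

\begin{theorem}[{\cite[Theorem 2.3]{Lis17}}]\label{thm:currents}
In the setting of Corollary~\ref{cor:tp}, write $v_1,\dots,v_{2k}$ for $a_1,\dots,a_k,b_k,\dots,b_1$, and let $S$ be the set of these vertices. Let $K$ be the skew-symmetric matrix with $K_{i,j}=\langle\sigma_{v_i}\sigma_{v_j}\rangle$ for $i<j$. Let $\mathcal P$ be the event that $a_i$ and $b_j$ lie in the same cluster exactly when $i=j$. Then
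\[
\mathbf P^S(\mathcal P)=\frac{\det M}{\pf K}.
\]
\end{theorem}

\section{Duplicated spins}\label{sec:spins}

Planarity is not used in this section. Let $\sigma'$ be an independent copy of $\sigma$, and put $\tau_v=\sigma_v\sigma'_v$. We keep the notation $\langle\cdot\rangle$ for the joint expectation.

Fix vertices $v_1,\dots,v_{2k}$, not necessarily distinct, and signs $\eta_1,\dots,\eta_{2k}\in\{-1,1\}$. We abbreviate $\sigma_{v_i},\sigma'_{v_i},\tau_{v_i}$ to $\sigma_i,\sigma'_i,\tau_i$. A set $F\subseteq E$ is a \emph{join} if $\deg_F(v)+\#\{i:v_i=v\}$ is even for every $v\in V$. A join is \emph{compatible} if $\eta_i=\eta_j$ whenever $v_i$ and $v_j$ lie in the same component of $(V,F)$.

\begin{lemma}\label{lem:ginibre}
The expectation $\langle\sigma_1\cdots\sigma_{2k}\,\one\{\tau_i=\eta_i\text{ for all }i\}\rangle$ is nonnegative. It is positive if and only if a compatible join exists.
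\end{lemma}

\begin{proof}
For $t\in\{-1,1\}^V$, put $J^t_{uv}=(1+t_ut_v)J_{uv}\geq0$. On the event $\tau=t$ we have $\sigma'=t\sigma$, so
\begin{align}
Z^2\langle\sigma_1\cdots\sigma_{2k}\,\one\{\tau=t\}\rangle
&=\sum_{\sigma}\sigma_1\cdots\sigma_{2k}\prod_{uv\in E}\exp(J^t_{uv}\sigma_u\sigma_v)\label{eq:fixt}\\
&=2^{|V|}\sum_{F\text{ join}}\ \prod_{e\in F}\sinh J^t_e\prod_{e\notin F}\cosh J^t_e.\notag
\end{align}
For the second line, write each exponential as $\cosh J^t_{uv}+\sigma_u\sigma_v\sinh J^t_{uv}$, expand, and sum over $\sigma$. The term of $F$ is positive if $t$ is constant on every component of $(V,F)$, and zero otherwise. Now sum over all $t$ with $t_{v_i}=\eta_i$ for every $i$.
\end{proof}

\section{Alternating paths}\label{sec:paths}

A \emph{word} $X$ is a sequence of letters $(v_1,\eps_1),\dots,(v_{2k},\eps_{2k})$, where $\eps_i=\pm1$ and the $v_i$ are vertices of $W$ in counterclockwise order, with consecutive repetitions allowed. We call $i$ a \emph{source} if $\eps_i=1$, and a \emph{sink} otherwise. The word is \emph{balanced} if $\sum_i\eps_i=0$. We draw noncrossing legs in the order of the word, the $i$th being a source or sink leg at $v_i$ according to $\eps_i$. Alternating families for $X$ are then defined as in Section~\ref{sec:results}. From now on, compatibility refers to the signs
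\[
\eta_i=(-1)^i\eps_i.
\]

\begin{lemma}\label{lem:paths}
The edges of $G$ used by an alternating family form a compatible join. Conversely, for every compatible join $F$ there is an alternating family that uses only legs and edges of $F$.
\end{lemma}

\begin{proof}
Let $F$ be a join, and let $\hat F$ be the plane graph formed by $F$ and the legs. All its degrees are even, so its faces can be coloured black and white with different colours on the two sides of each edge. Direct every edge so that black is on its left. This \emph{reference orientation} alternates around every vertex, including $\infty$. After exchanging the colours if necessary, it directs the $i$th leg into $G$ exactly when $i$ is even. It therefore agrees with the prescribed direction of that leg exactly when $\eta_i=1$.

An orientation of $\hat F$ alternates around $v$ if and only if it agrees with the reference orientation on all edges at $v$, or on none. So the orientations that alternate around every vertex of $G$ are those obtained by reversing some components of $(V,F)$, each together with its legs. Consequently,
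\begin{itemize}
\item[$(*)$] $F$ is compatible if and only if the prescribed directions of the legs extend to an orientation of $\hat F$ that alternates around every vertex of~$G$.
\end{itemize}

The union of an alternating family has even degrees, and it alternates around every vertex of $G$. Indeed, two consecutive edges that were both incoming, or both outgoing, would belong to two paths that fail to alternate. With $(*)$, this proves the first claim.

For the converse we may assume that $F$ is a forest, since deleting the edges of a cycle leaves a compatible join. Orient $\hat F$ as in $(*)$. At each vertex of $G$, link every incoming edge to the next edge of $\hat F$ counterclockwise, which is outgoing. This splits $\hat F$ into edge-disjoint directed trails. As $F$ is a forest, each of them is a path from a source leg to a sink leg. Any two of them alternate where they meet, by the linking rule.
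\end{proof}

For a word $X$ of length $2k$, define
\begin{equation}\label{eq:D}
D(X)=2^{-k}\Big\langle\prod_{i=1}^{2k}\big(\sigma_i+(-1)^i\eps_i\sigma'_i\big)\Big\rangle.
\end{equation}
The $i$th factor equals $2\sigma_i\one\{\tau_i=\eta_i\}$. Lemmas~\ref{lem:ginibre} and~\ref{lem:paths}, and the fact that each path uses one leg of each kind, give the following.

\begin{corollary}\label{cor:D}
We have $D(X)\geq0$, with strict inequality if and only if $X$ has an alternating family. In particular, $D(X)=0$ if $X$ is not balanced.
\end{corollary}

\section{Proofs of main results}\label{sec:proofs}

It remains to recognize $D(X)$ as a determinant. Of Corollary~\ref{cor:D}, this needs only the last assertion.

\begin{lemma}\label{lem:wick}
Let $v_1,\dots,v_{2k}$ be the vertices of a nonempty word. For all real $c_2,\dots,c_{2k}$,
\[
\Big\langle\sigma_1\prod_{i>1}(\sigma_i+c_i)\Big\rangle
=\sum_{j>1}(-1)^j\langle\sigma_1\sigma_j\rangle
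\Big\langle\prod_{1<i<j}(\sigma_i-c_i)\prod_{i>j}(\sigma_i+c_i)\Big\rangle.
\]
\end{lemma}

\begin{proof}
We first claim that
\[
\Big\langle\sigma_1\cdots\sigma_{2k}\,\tau_1\sum_{j=1}^{2k}(-1)^j\tau_j\Big\rangle=0.
\]
Indeed, split the expectation according to the values $\eps_j$ of $(-1)^j\tau_j$. Each choice defines a word $X$ and contributes $-2^{-k}\eps_1D(X)\sum_j\eps_j$, which is zero by Corollary~\ref{cor:D}. Since $\sigma_i\tau_i=\sigma'_i$, and $\sigma'$ is independent of $\sigma$, the claim reads
\begin{equation}\label{eq:wick}
\langle\sigma_1\cdots\sigma_{2k}\rangle=\sum_{j>1}(-1)^j\langle\sigma_1\sigma_j\rangle\Big\langle\prod_{i\neq1,j}\sigma_i\Big\rangle.
\end{equation}

Now compare the coefficients of $\prod_{i\in T}c_i$ in the lemma, for $T\subseteq\{2,\dots,2k\}$. If $|T|$ is odd, both vanish by the symmetry $\sigma\mapsto-\sigma$. If $|T|$ is even, they are the two sides of~\eqref{eq:wick} for the word with the letters in $T$ deleted, because the $j$th letter moves to position $j-\#\{i\in T:i<j\}$.
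\end{proof}

For a balanced word $X$, let $N(X)$ be the matrix with rows indexed by the sources $p$ and columns by the sinks $q$, both in increasing order, and with entries
\[
N(X)_{p,q}=(-1)^{\#\{\text{sources strictly between $p$ and $q$}\}}\langle\sigma_p\sigma_q\rangle.
\]

\begin{lemma}\label{lem:det}
For every balanced word $X$, we have $\det N(X)=D(X)$.
\end{lemma}

\begin{proof}
We use induction on the length $2k$. Both sides equal $1$ for the empty word.

Changing the signs of all the $\eps_i$ preserves $D(X)$, by the symmetry $\sigma'\mapsto-\sigma'$. It multiplies the $(p,q)$ entry of $N(X)$ by $(-1)^{p+q+1}$ and transposes the matrix, so it multiplies the determinant by $(-1)^{(1+\dots+2k)+k}=1$. Hence we may assume that $\eps_1=1$.

Changing the sign of $\eps_1$ alone gives an unbalanced word, on which $D$ vanishes. Adding~\eqref{eq:D} for that word to~\eqref{eq:D} for $X$, we get
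\[
D(X)=2^{1-k}\Big\langle\sigma_1\prod_{i>1}\big(\sigma_i+(-1)^i\eps_i\sigma'_i\big)\Big\rangle.
\]
Condition on $\sigma'$, apply Lemma~\ref{lem:wick} with $c_i=(-1)^i\eps_i\sigma'_i$, and average over $\sigma'$. Let $X_j$ be the word $X$ with its first and $j$th letters deleted. In $X_j$, the $i$th letter of $X$ has position $i-1$ if $i<j$, and $i-2$ if $i>j$. These shifts produce exactly the signs in front of $c_i$ in Lemma~\ref{lem:wick}, and therefore
\begin{equation}\label{eq:row}
D(X)=\sum_{j>1}(-1)^j\langle\sigma_1\sigma_j\rangle D(X_j)
=\sum_{j\text{ sink}}(-1)^j\langle\sigma_1\sigma_j\rangle\det N(X_j).
\end{equation}
The second equality uses the induction hypothesis when $j$ is a sink, and the fact that $X_j$ is unbalanced when $j$ is a source.

The last sum in~\eqref{eq:row} is the expansion of $\det N(X)$ along the first row. Indeed, deleting that row and the column of the sink $j$ leaves $N(X_j)$. The sign of the entry counts the sources strictly between $1$ and $j$, and the sign of the cofactor counts the sinks there, so their product is $(-1)^{j-2}$.
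\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the word that lists the legs of $A$ and $B$ in order, from $w_1$ to $w_n$. Then $s(l,j)$ is the number of sources strictly between the source at $w_l$ and the sink at $w_j$; its two indicators account for a possible source at $w_j$ itself. Hence $N^{A,B}=N(X)$, and the theorem follows from Lemma~\ref{lem:det} and Corollary~\ref{cor:D}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tp}]
Square submatrices of $M$ have the same form as $M$, so we need only consider $\det M$. Let $X$ be the word with sources at $a_1,\dots,a_k$ followed by sinks at $b_k,\dots,b_1$. To obtain $N(X)$ from $M$, multiply the $i$th row by $(-1)^{k-i}$ for each $i$, and then reverse the order of the columns. Each of these two steps multiplies the determinant by $(-1)^{k(k-1)/2}$. Thus $\det M=D(X)\geq0$, with strict inequality exactly when $X$ has an alternating family.

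Any $k$ paths that are vertex-disjoint in $G$ form such a family. Conversely, any two paths of an alternating family are themselves an alternating family for a word of length four, with $\eps=(1,1,-1,-1)$ and hence $\eta=(-1,1,1,-1)$. By Lemma~\ref{lem:paths}, their edges in $G$ form a compatible join. So one path joins the first letter to the fourth, the other joins the second to the third, and they share no vertex of $G$. As this holds for every pair, the family is vertex-disjoint in $G$ and joins $a_i$ to $b_i$ for all $i$.
\end{proof}

The last proof is a variant of the computation in~\cite[Section 2]{Lis22}.

\begin{proof}[Proof of Theorem~\ref{thm:currents}]
Keep the word $X$ of the previous proof. Its sign $\eta$ equals $(-1)^i$ at both $a_i$ and $b_i$. Sample a pair $(\n,t)$, with $\partial\n=S$ and $t\in\{-1,1\}^V$, with probability proportional to
\[
\weight(\n)\prod_{uv\in E}(1+t_ut_v)^{\n_{uv}}
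=\sum_{\n_1+\n_2=\n}\weight(\n_1)\weight(\n_2)\prod_{v\in\partial\n_2}t_v,
\]
where the equality is the binomial theorem and $0^0=1$. Summing the right-hand side over $t$ shows that $\n$ has law $\mathbf P^S$. The left-hand side shows that, given $\n$, the configuration $t$ assigns independent uniform signs to the clusters. Expanding the exponentials in~\eqref{eq:fixt} as power series shows that $t$ has probability $\langle\sigma_1\cdots\sigma_{2k}\one\{\tau=t\}\rangle/\langle\sigma_1\cdots\sigma_{2k}\rangle$. Hence the event
\[
\mathcal Q=\{t_{a_i}=t_{b_i}=(-1)^i\text{ for all }i\}
\]
has probability $2^{-k}D(X)/\langle\sigma_1\cdots\sigma_{2k}\rangle$.

On $\mathcal Q$, the edges where $\n$ is odd form a compatible join. By Lemma~\ref{lem:paths} and the previous proof, they contain vertex-disjoint paths from $a_i$ to $b_i$. By planarity, a cluster containing $a_i$ and $a_j$ with $i<j$ would meet the path from $a_{i+1}$ to $b_{i+1}$. This is impossible, because $t_{a_i}\neq t_{a_{i+1}}$. So $\mathcal Q$ implies $\mathcal P$. Given any $\n\in\mathcal P$, the event $\mathcal Q$ has probability $2^{-k}$. It follows that
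\[
\mathbf P^S(\mathcal P)=\frac{D(X)}{\langle\sigma_1\cdots\sigma_{2k}\rangle}.
\]
The numerator is $\det M$. The denominator is $\pf K$ by induction, since~\eqref{eq:wick} is the recursion that defines the Pfaffian.
\end{proof}

\end{document}
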